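\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Generating pairs in $\SL(n,\Z)$]{Generating pairs in $\SL(n,\Z)$ without the congruence subgroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$. Meiri proved that if $g\in\SL(n,\Z)$ has a cyclic vector, then there is a unipotent $u\in\SL(n,\Z)$ such that all the groups $\langle g,u^m\rangle$, $m\ge1$, have finite index. We give a short elementary proof. One commutator induction and one change of basis replace the Bruhat decomposition and the Zariski-density arguments. The congruence subgroup property is not used: the only theorem we quote is Schur's, on groups whose center has finite index.
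\end{abstract}

\maketitle

\section{introduction}

In his study of the number of generators of finite index subgroups of linear groups, Lubotzky raised the following problem.

\begin{ques}[Lubotzky, \cite{Lu86}]\label{ques}
Suppose that $n\ge3$ and that $\Gamma$ has finite index in $\SL(n,\Z)$. Must some pair of elements of $\Gamma$ generate a subgroup of finite index?
\end{ques}

The answer was reached in stages:
\begin{enumerate}
\item Sharma--Venkataramana, \cite{SV05}: Three elements suffice, and this holds in every non-uniform arithmetic lattice of higher rank.
\item Long--Reid, \cite{LR11}: The group $\SL(3,\Z)$ has a descending chain of two-generated finite index subgroups with trivial intersection.
\item Meiri, \cite{Me17}: Two elements suffice for every $n\ge 3$.
\end{enumerate}

This note gives a simpler proof of Meiri's theorem, which in full reads:

\begin{thm}[Meiri, \cite{Me17}]\label{main}
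Let $n\ge3$, and suppose that the blocks in the rational canonical form of $g\in\SL(n,\Z)$ have pairwise coprime characteristic polynomials $f_1,\ldots,f_r$. Then there is a unipotent $u\in\SL(n,\Z)$ such that $\langle g,u^m\rangle$ has finite index in $\SL(n,\Z)$ for all $m\ge1$.
\end{thm}

To answer Question \ref{ques}, take for $g$ a positive power of the unipotent $n\times n$ Jordan block which lies in $\Gamma$. Its canonical form has a single block, so the theorem applies, and we may choose $m$ with $u^m\in\Gamma$.

For $i\ne j$, let $e_{i,j}(k)$ be the elementary matrix with $(i,j)$-entry $k$. Put $E(k):=\langle e_{i,j}(k)\mid i\ne j\rangle$, and let $\Gamma(k)$ be the kernel of reduction modulo $k$ on $\SL(n,\Z)$. As in \cite{Me17}, the theorem is reduced to a known fact about $E(k)$.

\begin{prop}[see Tits, \cite{Ti76}]\label{elem}
If $n\ge3$ and $k\ge1$, then $E(k)$ has finite index in $\SL(n,\Z)$.
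\end{prop}

Meiri's reduction, which draws on ideas of Venkataramana \cite{Ve87}, puts $g$ in a particular Bruhat cell and then takes three steps. An induction gives a Zariski-dense subgroup of the last column of the upper unitriangular group. A second induction, along a filtration indexed by the positive roots, does the same for the whole unitriangular group. A conjugation and further commutators then give the remaining elementary matrices. We keep his choice of $u$ and his first step, both in coordinate-free form, and observe that the other two steps are unnecessary. The first step already produces a power of every transvection fixing a certain hyperplane $H$ pointwise, and $H,g^{-1}H,\ldots,g^{1-n}H$ are the coordinate hyperplanes of a basis. In that basis, powers of all the elementary matrices appear at once. This is Section \ref{sec:main}.

The second simplification concerns Proposition \ref{elem}. At this point \cite{Me17} invokes the solution of the congruence subgroup problem \cite{BLS64} (see also \cite{Men65}).\footnote{Our comparisons are with the arXiv version of \cite{Me17}, where this input is quoted as $E(k)=\Gamma(k)$. That equality holds for the normal closure of $E(k)$. For $E(k)$ itself one has $E(k)\supseteq\Gamma(k^2)$, which is enough there; see \cite{Ni15}.} Venkataramana's more recent proof of the proposition \cite{Ve22}, which covers many other groups, uses the normal subgroup theorem of Margulis. Section \ref{sec:elem} contains a one-page proof that needs neither. Its ideas are classical. Step 1 is an inclusion due to Tits \cite{Ti76}, proved by Suslin's decomposition \cite{Su77} as in Nica \cite{Ni15}. Steps 2 and 3 are a short form of the centrality argument familiar from the congruence subgroup problem \cite{BLS64}. The harder part of that problem, showing that the central kernel is trivial, can be omitted. We only need the kernel to be finite, and this follows from a textbook theorem of Schur \cite[10.1.4]{Ro96}: \emph{if the center of a group has finite index, then its commutator subgroup is finite.}

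\section{proof of Theorem \ref{main}}\label{sec:main}

Write $G:=\SL(n,\Z)$ and $[a,b]:=aba^{-1}b^{-1}$, and let $\e_1,\ldots,\e_n$ be the standard column vectors. For a rational column vector $v$ and a rational row vector $\phi$ with $\phi v=0$, the \emph{transvection} $T(v,\phi):=I+v\phi$ is unipotent. For example, $e_{i,j}(k)=T(k\e_i,\e_j^t)$. Multiplying out gives
\begin{gather}
T(v,\phi)T(w,\phi)=T(v+w,\phi),\quad T(v,\phi)T(v,\psi)=T(v,\phi+\psi),\label{add}\\
hT(v,\phi)h^{-1}=T(hv,\phi h^{-1}).\label{conj}
\end{gather}
If $\phi w=0$, then $h=T(w,\psi)$ satisfies $\phi h^{-1}=\phi$ and $hv=v+(\psi v)w$. Hence
\begin{equation}\label{comm}
[T(w,\psi),T(v,\phi)]=T((\psi v)w,\phi)\qquad\text{if }\phi w=0.
\end{equation}

Let $g$ be as in the theorem. By the Chinese remainder theorem, the $\Q[x]$-module $\Q^n\cong\bigoplus_i\Q[x]/(f_i)$ defined by $g$ is cyclic. Choose $v\in\Z^n$ such that $v,gv,\ldots,g^{n-1}v$ is a basis of $\Q^n$, and an integral row vector $\phi$ whose kernel is
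\[
H:=\mathrm{span}_\Q\{v,gv,\ldots,g^{n-2}v\}.
\]
We take $u:=T(v,\phi)$. Since $u^m=T(v,m\phi)$ and $m\phi$ is an equally good choice of $\phi$, it suffices to show that $\Lambda:=\langle g,u\rangle$ has finite index in $G$.

The integer $c:=\phi g^{-1}v$ is non-zero, because $g^{-1}v,v,\ldots,g^{n-2}v$ is a basis. As $g^iug^{-i}=T(g^iv,\phi g^{-i})$, formula \eqref{comm} gives
\[
[g^iug^{-i},\,T(c^{i-1}g^{i-1}v,\phi)]=T(c^ig^iv,\phi)\qquad(1\le i\le n-2).
\]
By induction, $T(c^ig^iv,\phi)\in\Lambda$ for $0\le i\le n-2$. These vectors $c^ig^iv$ span $H$, so by \eqref{add} every transvection $T(w,\phi)$ has a positive power in $\Lambda$. Conjugating by $g^{-j}$, we see that the same is true of every transvection $T(w,\phi g^j)$, for every $j\in\Z$.

Let $A$ be the integral matrix with rows $\phi,\phi g,\ldots,\phi g^{n-1}$. It is invertible over $\Q$, since the matrix $(\phi g^i\cdot g^jv)_{0\le i,j\le n-1}$ has zeros above the antidiagonal and $\phi g^{n-1}v\ne0$ along it. By the previous paragraph, each
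\[
A^{-1}e_{i,j}(1)A=T(A^{-1}\e_i,\phi g^{j-1})
\]
has a positive power in $\Lambda$. Therefore $A^{-1}E(k)A\subseteq\Lambda$ for some $k\ge1$.

Put $d:=|\det A|$. Then $dA^{-1}$ is integral, so $\Gamma(d)\subseteq A^{-1}GA$. Hence $[\Gamma(d):\Gamma(d)\cap\Lambda]\le[G:E(k)]$, which is finite by Proposition \ref{elem}. Since $\Gamma(d)$ has finite index in $G$, so does $\Lambda$. \qed

\section{proof of Proposition \ref{elem}}\label{sec:elem}

Put $q:=k^2$. Let $N$ be the group generated by all the transvections $T(v,q\phi)$ with $v\in\Z^n$ primitive and $\phi$ integral. It lies in $\Gamma(q)$, contains $E(q)$, and is normal in $G$ by \eqref{conj}. We show that $N\subseteq E(k)$ and that $G/N$ is finite.

\medskip
\noindent\emph{Step 1: $N\subseteq E(k)$.} Consider a generator $T(v,q\phi)$, and suppose first that some coordinate $\phi_l$ is zero. Put $w:=v-v_l\e_l$, so that $w_l=0$ and $\phi w=0$. By \eqref{add}, both $T(kw,\e_l^t)$ and $T(k\e_l,\phi)$ lie in $E(k)$. By \eqref{add} and \eqref{comm},
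\[
T(v,q\phi)=[T(kw,\e_l^t),T(k\e_l,\phi)]\cdot T(k\e_l,\phi)^{kv_l}\in E(k).
\]
In general, choose an integral row vector $\lambda$ with $\lambda v=1$ and write
\[
\phi=(\lambda v)\phi-(\phi v)\lambda=\sum_{i,j}\phi_i\lambda_j\,(v_j\e_i^t-v_i\e_j^t).
\]
Every summand kills $v$ and, as $n\ge3$, has a zero coordinate. So \eqref{add} reduces the general case to the first one.

\medskip
\noindent\emph{Step 2: $\Gamma(q)\subseteq NP$, where $P$ is the stabilizer of $\e_1$ in $G$.} Let $\gamma\in\Gamma(q)$. Since $NP$ is a group, it is enough to move $\gamma\e_1$ to $\e_1$ by elements of $N$ and $P$. The Euclidean algorithm on the last $n-1$ coordinates uses only elements of $P$, and moves $\gamma\e_1$ to a primitive vector $(a,b,0,\ldots,0)^t$ with $a\equiv1$ and $b\equiv0$ modulo $q$. Choose integers $x,y$ with $xa+yb=1$. Showing only the first three coordinates, we continue with
\[
(a,b,0)\longmapsto(a,b,q)\longmapsto(1,0,q)\longmapsto(1,0,0),
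\]
where the three moves are made by
\[
e_{3,1}(qx)e_{3,2}(qy)\in N,\quad e_{1,3}(\tfrac{1-a}{q})e_{2,3}(-\tfrac bq)\in P,\quad e_{3,1}(-q)\in N.
\]

\medskip
\noindent\emph{Step 3: $G/N$ is finite.} By Step 2 and the inclusion $N\subseteq\Gamma(q)$, every element of $\Gamma(q)/N$ is represented by some $p\in P\cap\Gamma(q)$. Since $p\e_1=\e_1$ and $q$ divides $p^{-1}-I$, formulas \eqref{add} and \eqref{conj} give
\[
[p,e_{1,2}(1)]=T\big(\e_1,\e_2^t(p^{-1}-I)\big)\in N.
\]
So the centralizer of $\Gamma(q)/N$, which is a normal subgroup of $G/N$, contains the image of $e_{1,2}(1)$. The matrices $e_{i,j}(1)$ generate $G$, and for $n\ge3$ they are conjugate to one another by signed permutation matrices in $G$. Therefore $\Gamma(q)/N$ is central in $G/N$. It has finite index, so by Schur's theorem the commutator subgroup of $G/N$ is finite. But $G/N$ equals its commutator subgroup, because $e_{i,j}(1)=[e_{i,l}(1),e_{l,j}(1)]$ for distinct $i,j,l$. \qed

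\end{document}
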